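\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,bbm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\chf}[1]{\mathbbm 1_{#1}}
\newcommand{\Croe}{C^*_{\rm Roe}}
\newcommand{\Ccp}{C^*_{\rm cp}}
\newcommand{\Cql}{C^*_{\rm ql}}
\newcommand{\cstar}{\texorpdfstring{$C^*$}{C*}-}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
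\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable rigidity of Roe-like algebras via random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L85, 51F30}
\keywords{Roe algebras; rigidity; coarse geometry}

\begin{abstract}
We give a short and self-contained proof of the stable \cstar rigidity theorem of Mart\'inez and Vigolo, in its full generality. In particular, proper extended metric spaces with stably isomorphic Roe-like algebras are coarsely equivalent.

The uniformization theorem on which the original proof rests is not needed, and neither is any Baire category argument. Both the existence of the coarse equivalence and its control follow from one lemma, which is proved by applying dominated convergence to random signs.
\end{abstract}

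\maketitle

\section{Introduction}

The subject of this note is \emph{\cstar rigidity}: certain operator algebras built from a metric space remember its large scale geometry. The Stable Rigidity Theorem of Mart\'inez and Vigolo \cite{MV-memoir} establishes this for a very wide class of spaces and algebras. Our aim is to give it a short proof.

\subsection{Stable rigidity: background and statement}
We begin with the geometry. All our metrics are \emph{extended}, meaning that the value $+\infty$ is allowed. A map $f\colon X\to Y$ is \emph{controlled} if
\[
  \sup\{d(f(x),f(x'))\mid d(x,x')\le r\}<\infty\qquad\text{for every } r<\infty .
\]
We call $X$ and $Y$ \emph{coarsely equivalent} if there are controlled maps $f\colon X\to Y$ and $g\colon Y\to X$ for which $g\circ f$ and $f\circ g$ are at bounded distance from the identities.

On the analytic side, one represents subsets of $X$ as projections on a Hilbert space $\CH_X$, called a \emph{module}, and considers operators that move supports by a bounded amount, up to small errors. This produces the Roe algebra $\Croe(\CH_X)$, the algebra $\Ccp(\CH_X)$ of band-dominated operators and the algebra $\Cql(\CH_X)$ of quasi-local operators. These are the \emph{Roe-like} algebras. They include the uniform Roe algebra, which is $\Ccp(\ell^2(X))$.

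\v{S}pakula and Willett \cite{SW} were the first to recover $X$ from such algebras, for spaces of bounded geometry with property A. Property A was eventually removed in \cite{BBFKVW} for uniform Roe algebras and in \cite{MV-IHES} for Roe algebras, building on techniques from \cite{BF,BV}. The memoir \cite{MV-memoir} dispenses with bounded geometry as well. Its main result is the following \cite[Theorems A and 8.2.2]{MV-memoir}, and we know of no other proof in this generality.

\begin{alphthm}[Mart\'inez--Vigolo; cf.\ Section~\ref{ssec:stable}]\label{thm:A}
Let $\CH_X$ and $\CH_Y$ be faithful discrete modules over extended metric spaces $X$ and $Y$. Let $\CR_1(\CH_X)$ and $\CR_2(\CH_Y)$ be Roe-like algebras, not necessarily of the same kind, each of which is unital or is defined over a coarsely locally finite space. If
\[
  \CR_1(\CH_X)\otimes\CK(\CH_1)\cong\CR_2(\CH_Y)\otimes\CK(\CH_2)
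\]
for some non-zero Hilbert spaces $\CH_1$ and $\CH_2$, then $X$ and $Y$ are coarsely equivalent.
\end{alphthm}

\begin{remark}
Proper spaces are coarsely locally finite, so the theorem applies to all their Roe-like algebras. The general statement in \cite{MV-memoir} is phrased for countably generated coarse spaces, which are exactly those defined by extended metrics.\footnote{Take symmetric cofinal entourages $E_0=\Delta_X\subseteq E_1\subseteq\cdots$ with $E_n\circ E_n\subseteq E_{n+1}$, and let $d(x,x')=\inf\{n\mid (x,x')\in E_n\}$; cf.\ \cite[Theorem 2.55]{Roe}.}
\end{remark}

\subsection{The route to the theorem}
We keep the scheme of \cite{SW}. The isomorphism is implemented by a unitary $U$, and one relates $x\in X$ to $y\in Y$ when $U$ has a large block near $(y,x)$. The first step is standard. The work is in showing that this relation is controlled and that it reaches every point.

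\subsubsection{Uniformization on average}
Conjugation by $U$ produces quasi-local operators, but the constants in their quasi-locality may depend on the operator being conjugated. The usual remedy is a \emph{uniformization} theorem, which says that they do not; see \cite[Lemma 3.2]{SW}, \cite[Lemma 4.9]{BF} and \cite[Theorem 3.5]{BV}. The short paper \cite{MV-IHES} quotes such a theorem from \cite{BV}. The version needed for Theorem~\ref{thm:A} occupies Chapter 6 of \cite{MV-memoir}, and takes two Baire category arguments and a delicate analysis of rank-one operators.

Our observation is that the \emph{supremum} controlled by these theorems can be replaced by an \emph{average}. If $s_\sigma=\sum_i\sigma_is_i$ is a sum of operators with random signs, then
\[
  \sum_i\norm{\chf Cs_iw}^2=\mathbb E\,\norm{\chf Cs_\sigma w}^2 .
\]
If each $s_\sigma$ is a quasi-local contraction, the integrand tends to zero pointwise as $C$ moves away from the support of the unit vector $w$. Dominated convergence then gives a uniform estimate for the left-hand side (Lemma~\ref{lem:signs}).

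Averaging over signs has been used in this subject before. It drives the Concentration Inequality \cite[Proposition 3.2]{MV-IHES}, where it is combined with a uniformization theorem proved beforehand. Zhang \cite{Zhang} uses a random diagonal unitary, a fourth moment estimate and a paving lemma to prove rigidity for uniform Roe algebras of uniformly locally finite coarse spaces, also without Baire category. His spaces need not be metrizable, but his argument relies on uniform local finiteness and scalar matrix entries, neither of which is available here.

\subsubsection{Construction of the coarse equivalence}
We apply Lemma~\ref{lem:signs} twice. For rank-one operators it shows that the relation is controlled, and for diagonal operators it shows that every point is reached.

In the stable case $U$ itself can behave badly. The idea of cutting it down by diagonal projections comes from \cite{MV-memoir}, where a chain of three submodules is built on each side. Here a single operator $T=Ue$ serves in both directions, because the algebras involved contain $atb$ whenever they contain $a$ and $b$ and $t$ has finite propagation.

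\begin{remark}
We only reprove Theorem~\ref{thm:A}. The uniformization theorem and the refined rigidity theorem of \cite{MV-memoir} are not addressed, nor is the bijective rigidity of uniform Roe algebras \cite{Vignati,Zhang}.
\end{remark}

\subsection{Structure of the note}
Sections~\ref{sec:setup} and~\ref{sec:algebras} contain the definitions and reduce Theorem~\ref{thm:A} to a statement with no tensor products. The lemma on random signs is proved in Section~\ref{sec:signs} and applied in Section~\ref{sec:approx}. Section~\ref{sec:rigidity} completes the proof.

\medskip\noindent\textbf{Assumptions and notation.}
Hilbert spaces are complex and may be non-separable. Inner products are linear in the second variable, and $e_{v,w}$ is the operator $h\mapsto\scal wh v$. Sums over arbitrary index sets are limits of their finite partial sums. Isomorphisms preserve adjoints. Besides dominated convergence, we quote two textbook facts: $\CK(\CH)$ is simple, and every isomorphism $\CK(\CH)\to\CK(\CH')$ is conjugation by a unitary \cite[Section 2.4]{Murphy}.

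\section{Coarse geometric setup}\label{sec:setup}

\subsection{Spaces and modules}
We write $B(x;r)$ for the closed ball and $d(C,C')$ for the infimum of the distances between points of $C$ and points of $C'$. A set is \emph{bounded} if its diameter is finite, and \emph{coarsely dense} if its $r$-neighborhood is the whole space for some $r<\infty$. The \emph{components} of $X$ are the classes of the relation $d(x,x')<\infty$.

A space is \emph{locally finite} if its bounded subsets are finite. It is \emph{coarsely locally finite} if it has a partition into uniformly bounded pieces such that each bounded set meets only finitely many of them.

\begin{definition}[cf.\ {\cite[Section 4.1]{MV-memoir}}]
A \emph{discrete module} over $X$ is a Hilbert space $\CH_X$ together with a unital representation $C\mapsto\chf C$, by projections, of a Boolean algebra of \emph{measurable} subsets of $X$. It is required to admit a \emph{discrete partition}: a partition $(P_i)_i$ of $X$ into uniformly bounded sets, all of whose unions are measurable, with $\sum_i\chf{P_i}=1$ strongly.

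The module is \emph{faithful} if, for some $r<\infty$, the measurable sets $C$ with $\diam C\le r$ and $\chf C\ne0$ have coarsely dense union.
\end{definition}

We write $\CH_C$ for the range of $\chf C$.

\begin{definition}
With $C$ and $C'$ ranging over the measurable sets, an operator $t\in\CB(\CH_X)$
\begin{enumerate}[label=(\roman*)]
\item has \emph{finite propagation} if there is $r<\infty$ such that $\chf Ct\chf{C'}=0$ whenever $d(C,C')>r$;
\item is \emph{quasi-local} if for each $\varepsilon>0$ there is $r<\infty$ such that $\norm{\chf Ct\chf{C'}}\le\varepsilon$ whenever $d(C,C')>r$;
\item is \emph{locally compact} if $\chf Ct$ and $t\chf C$ are compact whenever $C$ is bounded.
\end{enumerate}
\end{definition}

\subsection{Atomic modules}
A module is \emph{atomic} if it has the form $\CH_X=\bigoplus_{x\in X}\CH_x$ with every $\CH_x\neq0$, all sets are measurable, and $\chf C$ projects onto $\bigoplus_{x\in C}\CH_x$. We abbreviate $\chf{\{x\}}$ to $\chf x$. The following routine lemma says that no other modules need to be considered.

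\begin{lemma}\label{lem:atomic}
A faithful discrete module over $X$ can be made into an atomic module over a coarsely dense subset $Z\subseteq X$ without changing the finite propagation, quasi-local or locally compact operators. If $X$ is coarsely locally finite, then $Z$ can be taken locally finite.
\end{lemma}

\begin{proof}
Let $(P_i)_i$ be a discrete partition with diameters at most $r$. For each $i$ with $\chf{P_i}\ne0$, pick $z_i\in P_i$ and put $\CH_{z_i}\coloneqq\CH_{P_i}$. This defines an atomic module over the set $Z$ of these points.

The new projection of a set $C\subseteq Z$ is the old projection of $\bigcup_{z_i\in C}P_i$, which lies in the $r$-neighborhood of $C$. The old projection of a measurable set $W$ is dominated by the new projection of $\{z_i\mid P_i\cap W\ne\emptyset\}$, which lies in the $r$-neighborhood of $W$. Hence the three classes of operators are unchanged. Moreover, the latter set is non-empty if $\chf W\ne0$, so $Z$ is coarsely dense by faithfulness.

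If $X$ is coarsely locally finite, intersect a partition witnessing this with $Z$, and repeat the construction using the resulting discrete partition of $Z$.
\end{proof}

\begin{convention}
From now until Section~\ref{ssec:stable}, all modules are atomic.
\end{convention}

An operator is \emph{diagonal} if it commutes with every $\chf x$. A diagonal projection $p$ is \emph{faithful} if $p\chf x\neq0$ for all $x$. Observe that a quasi-local operator commutes with $\chf{X_i}$ for every component $X_i$, since $d(X_i,X\smallsetminus X_i)=\infty$.

\section{From modules to \cstar algebras}\label{sec:algebras}

The algebra $\Ccp(\CH_X)$ is the norm closure of the finite propagation operators, and $\Croe(\CH_X)$ is the norm closure of those that are also locally compact. Both are contained in the \cstar algebra $\Cql(\CH_X)$ of all quasi-local operators. The proof uses only three properties of these algebras.

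\begin{definition}\label{def:geometric}
A \cstar algebra $A\subseteq\CB(\CH_X)$ is \emph{geometric} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $A$ consists of quasi-local operators, and contains $\CK(\CH_{X_i})$ for every component $X_i$ of $X$.
\item\label{G2} $atb\in A$ whenever $a,b\in A$ and $t\in\CB(\CH_X)$ has finite propagation.
\item\label{G3} For every finite $F\subseteq A$ and $\varepsilon>0$ there is a faithful diagonal projection $p\in A$ with $\norm{a-pa}\le\varepsilon$ for all $a\in F$.
\end{enumerate}
\end{definition}

The approximate unit in part (i) below is well known; cf.\ \cite[Proposition 2.1]{BV} and \cite[Theorem 6.20]{MV-modules}.

\begin{lemma}\label{lem:examples}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A Roe-like algebra over $X$ is geometric if it is unital or if $X$ is locally finite.
\item If $A\subseteq\CB(\CH_X)$ is geometric and $\CH\ne0$, then $A\otimes\CK(\CH)$ is geometric on the module $\CH_X\otimes\CH=\bigoplus_x\CH_x\otimes\CH$.
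\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators $e_{v,w}$ with $v,w$ supported on finite subsets of $X_i$ are compact, have finite propagation and span a dense subspace of $\CK(\CH_{X_i})$. This gives \ref{G1}. Property \ref{G2} is clear for $\Ccp$ and $\Cql$, which contain $t$. It holds for $\Croe$ because $atb$ is locally compact and of finite propagation if $a$ and $b$ are.

If the algebra is unital, its unit is $1$ by \ref{G1}, and $p=1$ proves \ref{G3}. There remains the Roe algebra of a locally finite space. The components are then countable, so there are numbers $\varepsilon_x>0$ whose sum over each component is at most $\varepsilon$. Since $\chf xa$ is compact, there is a non-zero finite rank projection $p_x\le\chf x$ with $\norm{(\chf x-p_x)a}\le\varepsilon_x$ for all $a\in F$. The faithful diagonal projection $p\coloneqq\sum_xp_x$ is locally compact, so it lies in the Roe algebra. As $(1-p)a$ commutes with each $\chf{X_i}$, we get
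\[
  \norm{(1-p)a}=\sup_i\norm{\chf{X_i}(1-p)a}\le\varepsilon .
\]

(ii) Property \ref{G1} is immediate. For $\xi\in\CH$ let $V_\xi v\coloneqq v\otimes\xi$. The operators $V_\xi aV_\zeta^*=a\otimes e_{\xi,\zeta}$ with $a\in A$ span a dense subspace of $A\otimes\CK(\CH)$, and
\[
  (V_\xi aV_\zeta^*)\,t\,(V_{\xi'}bV_{\zeta'}^*)=V_\xi\,\bigl(a\,(V_\zeta^*tV_{\xi'})\,b\bigr)\,V_{\zeta'}^* .
\]
If $t$ has finite propagation then so does $V_\zeta^*tV_{\xi'}$, and \ref{G2} follows. For \ref{G3}, approximate the elements of $F$ by finite sums of operators $a\otimes e_{\xi,\zeta}$. Then use $p\otimes k$, where $k\ne0$ is a finite rank projection fixing all the vectors $\xi$ that occur and $p$ is given by \ref{G3} for $A$.
\end{proof}

\section{Uniformization on average}\label{sec:signs}

The next lemma is the only source of uniform estimates in this note.

\begin{lemma}[Random signs]\label{lem:signs}
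Let $(s_i)_{i\in I}$ be operators on $\CH_Y$ such that, for every $\sigma\in\{\pm1\}^I$, the sum $s_\sigma\coloneqq\sum_i\sigma_is_i$ converges strongly to a quasi-local contraction. Then for every $\varepsilon>0$ there is $R<\infty$ such that
\[
  \sum_{i\in I}\norm{\chf Cs_iw}^2\le\varepsilon
\]
whenever $d(C,C')\ge R$ and $w\in\CH_{C'}$ is a unit vector.
\end{lemma}

\begin{proof}
Otherwise there are sets with $d(C_n,C_n')\ge n$ and unit vectors $w_n\in\CH_{C_n'}$ for which the sum exceeds $\varepsilon$. Only countably many $i$ have $s_iw_n\ne0$ for some $n$, so the vectors $s_\sigma w_n$ are measurable functions of countably many signs. Choose these signs independently and uniformly at random. Then
\begin{equation}\label{eq:mean}
  \varepsilon<\sum_{i\in I}\norm{\chf{C_n}s_iw_n}^2=\mathbb E\,\norm{\chf{C_n}s_\sigma w_n}^2 .
\end{equation}
Indeed, for finite sums the equality follows by expanding the square. It passes to the limit by dominated convergence, because a finite partial sum of $s_\sigma$ is the mean of two full signed sums and hence a contraction.

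For each fixed $\sigma$, the integrand in \eqref{eq:mean} is at most $1$ and tends to $0$ as $n\to\infty$, because $s_\sigma$ is quasi-local. By dominated convergence its expectation tends to $0$, which is a contradiction.
\end{proof}

\section{Large blocks of operators}\label{sec:approx}

\subsection{Large blocks are controlled}
Testing on rank-one operators, as in \cite{SW} and \cite[Section 7.1]{MV-memoir}, we first show that the large blocks of a suitable operator over a bounded set lie close together.

\begin{proposition}\label{prop:control}
Let $T\colon\CH_X\to\CH_Y$ be a contraction such that $TtT^*$ is quasi-local whenever $t$ has finite propagation. Fix $\delta>0$ and $0\le\rho<\infty$, and for $D\subseteq X$ put
\[
  L(D)\coloneqq\{y\in Y\mid\norm{\chf{B(y;\rho)}T\chf D}>\delta\}.
\]
Then $\sup\{\diam L(D)\mid\diam D\le r\}<\infty$ for every $r<\infty$.
\end{proposition}

\begin{proof}
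We begin with two special configurations.

\begin{claim}\label{claim}
Let $(D_n)_n$ be a finite or infinite sequence of uniformly bounded subsets of $X$, and let $y_n,y_n'\in L(D_n)$. Write $B_n\coloneqq B(y_n;\rho)$ and $B_n'\coloneqq B(y_n';\rho)$. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $D_n$ are pairwise disjoint; or
\item the $D_n$ all equal one set $D$, the $B_n$ are pairwise disjoint, and so are the $B_n'$.
\end{enumerate}
Then $\sup_nd(y_n,y_n')<\infty$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose unit vectors $w_n\in\CH_{B_n}$ and $w_n'\in\CH_{B_n'}$ such that
\[
  v_n\coloneqq\chf{D_n}T^*w_n\quad\text{and}\quad v_n'\coloneqq\chf{D_n}T^*w_n'
\]
have norm greater than $\delta$. For every choice of signs, $\sum_n\sigma_ne_{v_n,v_n'}$ converges strongly to a contraction. In case (a) it is a direct sum of contractions. In case (b) it equals
\[
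  \chf DT^*\Bigl(\sum_n\sigma_ne_{w_n,w_n'}\Bigr)T\chf D ,
\]
and both $(w_n)_n$ and $(w_n')_n$ are orthonormal. In either case the sum has finite propagation, as the $D_n$ are uniformly bounded.

Lemma~\ref{lem:signs} therefore applies to $s_n\coloneqq Te_{v_n,v_n'}T^*$. Let $R$ be the constant it gives for $\varepsilon=\delta^8$. Since
\[
  \norm{\chf{B_n}s_nw_n'}\ge|\scal{w_n}{s_nw_n'}|=\norm{v_n}^2\norm{v_n'}^2>\delta^4,
\]
we must have $d(B_n,B_n')<R$. Thus $d(y_n,y_n')<R+2\rho$ for all $n$.
\end{proof}

Next we show that $L(D)$ is bounded if $D$ is. The claim for one-term sequences shows that any two points of $L(D)$ are at finite distance. If $L(D)$ were unbounded, it would thus contain points $z_0,z_1,\ldots$ with
\[
  d(z_0,z_{n+1})>d(z_0,z_n)+2\rho+n .
\]
The balls $B(z_n;\rho)$ would be pairwise disjoint and $d(z_n,z_{n+1})>n$. This contradicts case (b) with $y_n=z_n$ and $y_n'=z_{n+1}$.

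Finally, suppose that there are sets with $\diam D_n\le r$ and $\diam L(D_n)>n$. Fix $m$ and let $N$ be the $r$-neighborhood of $D_m$. If $D_n$ meets $D_m$, then $D_n\subseteq N$ and so $L(D_n)\subseteq L(N)$. Since $L(N)$ is bounded, this happens for only finitely many $n$. Hence $(D_n)_n$ has a pairwise disjoint subsequence, which contradicts case (a).
\end{proof}

\subsection{Large blocks exist}
The following is the counterpart of the Concentration Inequality \cite[Proposition 3.2]{MV-IHES}. The computation is the one made there, with Lemma~\ref{lem:signs} in place of uniformization.

\begin{proposition}\label{prop:existence}
Let $A\subseteq\CB(\CH_X)$ and $A'\subseteq\CB(\CH_Y)$ be geometric, and let $U\colon\CH_X\to\CH_Y$ be a unitary with $UAU^*=A'$. Then there are a diagonal projection $p\in A$ and $R<\infty$ such that for every $y\in Y$ some $x\in X$ satisfies
\[
  \norm{\chf{B(y;R)}Up\chf x}>1/2 .
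\]
\end{proposition}

\begin{proof}
By \ref{G3} there are a faithful diagonal projection $q_0\in A'$ and a diagonal projection $p\in A$ with $\norm{(1-p)U^*q_0U}\le1/2$. Put $s_x\coloneqq Up\chf xU^*$. By \ref{G2}, every signed sum
\[
  \sum_x\sigma_xs_x=Up\Bigl(\sum_x\sigma_x\chf x\Bigr)pU^*
\]
is a contraction in $A'$, hence quasi-local. Let $R$ be given by Lemma~\ref{lem:signs} for $\varepsilon=1/4$.

Fix $y\in Y$. Choose a unit vector $w\in q_0\CH_y$ and let $v\coloneqq U^*w$. Then $\norm{(1-p)v}\le1/2$ and $s_xw=Up\chf xv$. Hence
\[
  \sum_x\norm{Up\chf xv}^2=\norm{pv}^2\ge\frac34
  \quad\text{and}\quad
  \sum_x\norm{\chf{Y\smallsetminus B(y;R)}Up\chf xv}^2\le\frac14 .
\]
Subtracting, and using $\sum_x\norm{\chf xv}^2=1$, we obtain
\[
  \frac12\le\sum_x\norm{\chf{B(y;R)}Up\chf xv}^2\le\sup_x\norm{\chf{B(y;R)}Up\chf x}^2 .\qedhere
\]
\end{proof}

\section{Rigidity}\label{sec:rigidity}

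\subsection{Spatial implementation}
This step is standard; cf.\ \cite[Lemma 3.1]{SW} and \cite[Section 8.1]{MV-memoir}. We include the proof for completeness.

\begin{lemma}\label{lem:spatial}
Every isomorphism $\Phi\colon A\to A'$ between geometric algebras on $\CH_X$ and $\CH_Y$ is conjugation by a unitary $U\colon\CH_X\to\CH_Y$.
\end{lemma}

\begin{proof}
By \ref{G1}, each component $X_i$ gives a closed ideal $K_i\coloneqq\CK(\CH_{X_i})$ of $A$, which is simple. A non-zero closed ideal $J$ of $A$ has $JK_i\ne0$ for some $i$, and then contains $K_i$. So the $K_i$ are exactly the minimal non-zero closed ideals of $A$, and likewise for $A'$.

It follows that there is a bijection $X_i\mapsto Y_i$ between the components such that $\Phi$ maps $K_i$ onto $\CK(\CH_{Y_i})$. This restriction is conjugation by a unitary $U_i\colon\CH_{X_i}\to\CH_{Y_i}$. Put $U\coloneqq\bigoplus_iU_i$. For $a\in A$ and $k\in K_i$ we have
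\[
  \Phi(a)Uk=\Phi(a)\Phi(k)U=\Phi(ak)U=Uak .
\]
The ranges of these operators $k$ span a dense subspace of $\CH_X$, so $\Phi(a)U=Ua$.
\end{proof}

\subsection{Rigidity of geometric algebras}
We can now assemble the coarse equivalence.

\begin{theorem}\label{thm:geometric}
Let $X$ and $Y$ be extended metric spaces. If there are isomorphic geometric algebras $A\subseteq\CB(\CH_X)$ and $A'\subseteq\CB(\CH_Y)$, then $X$ and $Y$ are coarsely equivalent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spatial} there is a unitary $U$ with $UAU^*=A'$. Apply Proposition~\ref{prop:existence} to $U$ and to $U^*$, and let $R$ be the larger of the two radii. We obtain diagonal projections $p\in A$ and $q\in A'$, and maps $g\colon Y\to X$ and $f\colon X\to Y$, such that
\begin{equation}\label{eq:fg}
  \norm{\chf{B(y;R)}Up\chf{g(y)}}>\frac12
  \quad\text{and}\quad
  \norm{\chf{B(x;R)}U^*q\chf{f(x)}}>\frac12
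\end{equation}
for all $y\in Y$ and $x\in X$.

Let $e\in A$ be a projection given by \ref{G3} for $F=\{p,U^*qU\}$ and $\varepsilon=1/4$, and put $T\coloneqq Ue$. Then
\begin{equation}\label{eq:T}
  \norm{Tp-Up}\le\frac14\quad\text{and}\quad\norm{T^*q-U^*q}\le\frac14 .
\end{equation}
Define a relation between $X$ and $Y$ by
\[
  x\sim y\quad\Longleftrightarrow\quad\norm{\chf{B(y;R)}T\chf{B(x;R)}}>\frac14 .
\]
Since $p$ and $q$ are diagonal contractions, \eqref{eq:fg} and \eqref{eq:T} give $g(y)\sim y$ and $x\sim f(x)$ for all $x$ and $y$.

Let $e'\coloneqq UeU^*\in A'$. If $t\in\CB(\CH_X)$ and $s\in\CB(\CH_Y)$ have finite propagation, then \ref{G2} yields
\[
  TtT^*=U(ete)U^*\in A'\quad\text{and}\quad T^*sT=U^*(e'se')U\in A .
\]
These operators are quasi-local, so Proposition~\ref{prop:control} applies to both $T$ and $T^*$, with $\delta=1/4$ and $\rho=R$.

Suppose that $x\sim y$ and $x'\sim y'$. If $d(x,x')\le r$, then $D\coloneqq B(x;R)\cup B(x';R)$ has diameter at most $r+2R$, and $y,y'\in L(D)$. Thus $d(y,y')$ is bounded in terms of $r$ alone. In the same way, using $T^*$, a bound on $d(y,y')$ gives a bound on $d(x,x')$. In particular, $f$ and $g$ are controlled.

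Lastly, $x\sim f(x)$ and $g(f(x))\sim f(x)$, so the case $r=0$ bounds $d(x,g(f(x)))$ independently of $x$. Similarly, $g(y)\sim y$ and $g(y)\sim f(g(y))$ bound $d(y,f(g(y)))$ independently of $y$.
\end{proof}

\subsection{Stable rigidity of Roe-like algebras}\label{ssec:stable}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inclusion of a coarsely dense subset is a coarse equivalence. By Lemma~\ref{lem:atomic} we may therefore assume that both modules are atomic, and that each of the two Roe-like algebras is unital or is defined over a locally finite space. By Lemma~\ref{lem:examples}, both $\CR_1(\CH_X)\otimes\CK(\CH_1)$ and $\CR_2(\CH_Y)\otimes\CK(\CH_2)$ are geometric. Now apply Theorem~\ref{thm:geometric}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:geometric} covers some algebras beyond those in Theorem~\ref{thm:A}. The proof of Lemma~\ref{lem:examples} shows that every \cstar algebra between $\Ccp(\CH_X)$ and $\Cql(\CH_X)$ is geometric. So is the algebra of locally compact quasi-local operators when $X$ is locally finite.
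\end{remark}

\end{document}
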